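\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\tp}{{\scriptscriptstyle\mathsf{T}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Gram}{Gram}
\DeclareMathOperator{\cov}{cov}

\begin{document}
\title{Program dimension of probabilistic quantum processors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No quantum processor with a finite program register can execute every unitary gate perfectly, but one that is allowed to report failure can. Let $\nu=d^2-1$. We show that the least program dimension needed to execute every gate in $\Un(d)$ exactly, with failure probability at most $\eps$, lies between $(\nu/(e\eps))^\nu/\nu!$ and $(\nu/\eps)^\nu/\nu!$ for all $d\ge2$ and $0<\eps<1$. This proves a conjecture of Sedl\'ak, Bisio, and Ziman. For a compact connected group of gates, the same bounds hold asymptotically once they are multiplied by the degree of its projective closure, with $\nu$ the dimension of that closure. For an arbitrary set of gates, we determine the optimal number of program qubits up to an additive $O(d^2)$. We also determine the leading term of the optimal failure probability in the storage and retrieval of a gate from any compact connected group.
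\end{abstract}

\maketitle

\section{Introduction}

A programmable quantum processor is a fixed device that takes a data state and a program state, and applies to the data the gate specified by the program. Nielsen and Chuang \cite{NC97} showed that if such a device works perfectly, then distinct gates need orthogonal programs. So no finite program register serves all of $\Un(d)$. There are two ways around this obstruction. An \emph{approximate} processor always produces an output, but the output carries a small error. A \emph{probabilistic} processor sometimes reports failure, but otherwise its output is exactly right. In either case one would like to know how large the program has to be.

We are concerned with the second kind. Let $X\subseteq\Un(d)$ be nonempty and $0<\eps<1$. An \emph{$\eps$-processor for $X$} consists of a finite-dimensional Hilbert space $H$, a completely positive trace-nonincreasing map $\Phi$ from operators on $\CC^d\otimes H$ to operators on $\CC^d$, and density operators $\sigma_U$ on $H$ such that
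\begin{equation}\label{eq:processor}
\Phi(\rho\otimes\sigma_U)=p_U\,U\rho U^*,\qquad p_U\ge1-\eps,
\end{equation}
for all $U\in X$ and all density operators $\rho$ on $\CC^d$. The map $\Phi$ is the branch in which the device reports success. No continuity or symmetry is required of $U\mapsto\sigma_U$. The \emph{program dimension} $D(X,\eps)$ is the least possible value of $\dim H$.

Constructions of such processors have improved steadily. Teleportation succeeds with probability $d^{-2}$ \cite{NC97}. Vidal, Masanes, and Cirac \cite{VMC02} made the failure probability arbitrarily small for qubit phase gates, and port-based teleportation \cite{IH09,SSMH17} does so for all gates. Sedl\'ak, Bisio, and Ziman \cite{SBZ19} obtained $D(\Un(d),\eps)=O_d(\eps^{-(d^2-1)})$ and conjectured that this scaling is optimal. The question of optimality itself is older; see \cite{ZB06}.

The best lower bounds that we know of treat failure as an error and then invoke a result on approximate processors \cite{KPP19,YRC20}. This is also how the dependence on the success probability is bounded for measurements in \cite{TMP26}. In this way the theorem of Yang, Renner, and Chiribella \cite{YRC20} gives $D(\Un(d),\eps)=\Omega(\eps^{-\alpha})$ for every $\alpha<(d^2-1)/2$. The reduction cannot give more than half of the conjectured exponent, since approximate processors of dimension $O_d(\eps^{-(d^2-1)/2})$ exist \cite{YRC20}, even with classical programs \cite{HYM26}.

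Our main goal is to prove the conjecture, which we do in Section~\ref{sec:group}. With $\nu=d^2-1$, Corollary~\ref{cor:unitary} states that
\begin{equation}\label{eq:main}
\frac{1}{\nu!}\Bigl(\frac{\nu}{e\eps}\Bigr)^{\nu}\le D(\Un(d),\eps)\le\frac{1}{\nu!}\Bigl(\frac{\nu}{\eps}\Bigr)^{\nu}
\end{equation}
for every $d\ge2$ and every $0<\eps<1$. The upper bound comes from the processor in \cite{SBZ19}; the lower bound is new. Together they fix the optimal program length to within $\log_2e<1.45$ qubits per real parameter of the gate. We deduce \eqref{eq:main} from Theorem~\ref{thm:group}, which applies to every compact group of gates and rests on an entropy inequality proved in Section~\ref{sec:entropy}.

In Section~\ref{sec:sets} we drop the group structure. Theorem~\ref{thm:sets} shows that $\log D(X,\eps)$ is the metric entropy of $X$ at scale $\eps$, up to $O(d^2)$. In Section~\ref{sec:storage} we consider \emph{storage and retrieval}, where the program has to be produced from $N$ uses of an unknown gate. The optimal success probability is known for $\Un(d)$ \cite{SBZ19} and for qubit phase gates \cite{SZ20}. Theorem~\ref{thm:storage} shows that it is $1-\nu/N+o(1/N)$ for every compact connected group with $\nu$ parameters, however the group is represented.

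\subsection{Degree for physicists}\label{sec:degree}

Since some of our answers are expressed through algebraic geometry, we explain the terms involved. Let $G\subseteq\Un(d)$ be a closed subgroup. The amplitudes of a circuit that uses a gate $U\in G$ exactly $k$ times are homogeneous polynomials of degree $k$ in the entries of $U$. Let $R_k$ be the space of all such polynomials, regarded as functions on $G$, and let
\[
h(k)\coloneqq\dim R_k.
\]
This is the \emph{Hilbert function} of the Zariski closure $Y_G$ of the image of $G$ in $\mathbb{P}(\CC^{d\times d})$. If $G$ is connected, then $Y_G$ is irreducible, and its complex dimension $\nu$ equals the real dimension of the image of $G$ in $\PU(d)$. For large $k$ the function $h$ is a polynomial,
\begin{equation}\label{eq:hilbert}
h(k)=\frac{\deg Y_G}{\nu!}\,k^\nu+\text{lower order terms},
\end{equation}
and this defines the \emph{degree} of $Y_G$. For $G=\Un(d)$, the variety $Y_G$ is the whole projective space, so that $\nu=d^2-1$, $h(k)=\binom{k+\nu}{\nu}$, and the degree is one.

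\section{Notations and background}

Throughout, $d\ge2$, logarithms are natural, inner products are linear in the second argument, and the norm of a matrix is its operator norm. For vector spaces $V,W$ of functions, $VW$ is the span of all products $fg$ with $f\in V$ and $g\in W$. We collect here the standard facts that we will use.

\subsection{Linear algebra}

Condition \eqref{eq:processor} has a well-known formulation in terms of vectors.

\begin{lemma}[Pure programs]\label{lem:pure}
There is an $\eps$-processor for $X$ with program space $H$ if and only if there are a finite-dimensional Hilbert space $E$, a contraction $K:\CC^d\otimes H\to\CC^d\otimes E$, unit vectors $\psi_U\in H$, and vectors $\eta_U\in E$ with $\|\eta_U\|^2\ge1-\eps$ such that
\begin{equation}\label{eq:pure}
K(x\otimes\psi_U)=Ux\otimes\eta_U,\qquad x\in\CC^d,\ U\in X.
\end{equation}
In this case $\dim\spn\{\eta_U:U\in X\}\le\dim H$. If the programs in \eqref{eq:processor} are already pure, then they may be taken as the $\psi_U$, and $\|\eta_U\|^2=p_U$.
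\end{lemma}

\begin{proof}
Write $\Phi(Z)=\tr_E(KZK^*)$ with $K^*K\le I$, and let $\sigma_U=\sum_is_i\psi_i\psi_i^*$ be a spectral decomposition with $s_i>0$. For an orthonormal basis $(e_j)$ of $E$, the maps $x\mapsto\sqrt{s_i}\,(I\otimes e_j^*)K(x\otimes\psi_i)$ are Kraus operators of $\rho\mapsto p_UU\rho U^*$. Hence they are scalar multiples of $U$. So $K(x\otimes\psi_i)=Ux\otimes\eta_i$ with $\sum_is_i\|\eta_i\|^2=p_U$, and we choose an $i$ that maximizes $\|\eta_i\|$. The converse is immediate. The dimension bound holds because the range of $K$ contains $\CC^d\otimes\spn\{\eta_U\}$.
\end{proof}

\subsection{Information theory}

Let $Y$ be a finite set with a probability distribution $w$. For a family of vectors $v=(v_U)_{U\in Y}$, put
\[
\Gram(v)\coloneqq\bigl[\sqrt{w_Uw_V}\,\langle v_U,v_V\rangle\bigr]_{U,V\in Y}.
\]
This matrix has the same nonzero eigenvalues as $\sum_Uw_Uv_Uv_U^*$. If the $v_U$ are unit vectors, we write $S(v)$ for its von Neumann entropy, which is the Holevo information of the ensemble. Tensor products of families are taken termwise. The following may be found in \cite[Chapter~5]{Watrous18}.

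\begin{lemma}\label{lem:holevo}
Let $v,v'$ be families of unit vectors. Then $S(v)\le\log\dim\spn\{v_U\}$ and $S(v)\le S(v'\otimes v)$. If $U$ is drawn from $w$, then the mutual information between $U$ and the outcome of any measurement of $v_U$ is at most $S(v)$.
\end{lemma}

We will also use the operator monotonicity of the logarithm, and the nonnegativity of relative entropy in the form
\begin{equation}\label{eq:klein}
\tr(B\log A)\le\tr(B\log B)+\log\tr A
\end{equation}
for a density matrix $B$ and a positive definite matrix $A$.

\subsection{Representation theory}

Let $G\subseteq\Un(d)$ be a closed subgroup with Haar probability measure $dU$. Let $\pi_\lambda$, $\lambda\in\Lambda_k$, be the distinct irreducible constituents of $U\mapsto U^{\otimes k}$, with dimensions $d_\lambda$. By Schur orthogonality, the functions $\sqrt{d_\lambda}\,\pi_\lambda(U)_{ij}$ form an orthonormal basis of $R_k\subseteq L^2(G)$. Thus
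\begin{equation}\label{eq:peterweyl}
h(k)=\sum_{\lambda\in\Lambda_k}d_\lambda^2.
\end{equation}
For connected $G$, inserting the Weyl dimension formula into \eqref{eq:peterweyl} expresses $\deg Y_G$ as an integral over a polytope \cite{Kaz87}.

Choose one copy of each $\pi_\lambda$ in $(\CC^d)^{\otimes k}$, with orthonormal basis $(e_{\lambda,i})$, and define
\begin{equation}\label{eq:Psi}
\Psi^k_U\coloneqq(U^{\otimes k}\otimes I)\sum_{\lambda\in\Lambda_k}\sum_{i=1}^{d_\lambda}\sqrt{\frac{d_\lambda}{h(k)}}\;e_{\lambda,i}\otimes e_{\lambda,i}.
\end{equation}
These are unit vectors in the $h(k)$-dimensional space spanned by the $e_{\lambda,i}\otimes e_{\lambda,j}$. The coordinates of $\sqrt{h(k)}\,\Psi^k_U$ are exactly the orthonormal basis of $R_k$ above. In particular,
\begin{equation}\label{eq:mixed}
\int_G\Psi^k_U(\Psi^k_U)^*\,dU=\frac{I}{h(k)}.
\end{equation}

\subsection{Convex geometry}

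The next lemma is needed only in Section~\ref{sec:storage}. It consists of the construction of Newton--Okounkov bodies together with the approximation theorem for semigroups \cite[Theorem~1.6]{KK12}.

\begin{lemma}[Newton--Okounkov bodies \cite{KK12}]\label{lem:okounkov}
Let $Y$ be an irreducible complex projective variety of dimension $\nu\ge1$. Let $\ell$ be a linear form that does not vanish identically on $Y$, and let $L\subseteq\CC(Y)$ be the space of linear forms divided by $\ell$. There are a valuation $\operatorname{val}:\CC(Y)\setminus\{0\}\to\ZZ^\nu$ and a convex body $\Delta\subseteq\mathbb{R}^\nu$ of volume $\deg Y/\nu!$ with the following properties.
\begin{enumerate}
\item Every finite-dimensional subspace $V\subseteq\CC(Y)$ satisfies $|\operatorname{val}(V\setminus\{0\})|=\dim V$.
\item If $\Delta'$ is a compact convex subset of the interior of $\Delta$, then $k\Delta'\cap\ZZ^\nu\subseteq\operatorname{val}(L^k\setminus\{0\})$ for all large $k$.
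\end{enumerate}
\end{lemma}

\section{Entropy gained from a query}\label{sec:entropy}

As in \cite{YRC20}, we will compare the information in the program with the information that can be gathered from many uses of the gate. There the comparison is made by recycling the program, which is possible about $\eps^{-1/2}$ times. We will not recycle anything. Instead we show that an observer who already holds $\eta_U$ learns very little from one query to the transposed gate. The bookkeeping uses Gram matrices, as in the adversary method \cite{Amb02}.

Fix an $\eps$-processor for $X$ in the form \eqref{eq:pure}, a finite set $Y\subseteq X$, and a probability distribution $w$ on $Y$. In this section we divide both $\psi_U$ and $\eta_U$ by $\|\eta_U\|$. So \eqref{eq:pure} holds with
\[
\|\eta_U\|=1,\qquad\|\psi_U\|^2\le\frac{1}{1-\eps}.
\]

\begin{lemma}[One query]\label{lem:query}
Let $F$ be a finite-dimensional Hilbert space, let $\zeta_U\in\CC^d\otimes F$ be unit vectors for $U\in Y$, and let $\zeta'_U=(U^\tp\otimes I)\zeta_U$. Then
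\[
S(\eta\otimes\zeta')\le S(\eta\otimes\zeta)+\log\frac{1}{1-\eps}.
\]
\end{lemma}

\begin{proof}
Set
\[
A=\Gram(\psi\otimes\zeta),\qquad B=\Gram(\eta\otimes\zeta),\qquad B'=\Gram(\eta\otimes\zeta').
\]
Then $B$ and $B'$ are density matrices and $\tr A\le1/(1-\eps)$. Let $M=\bigoplus_{U\in Y}U$, a unitary operator on $\CC^Y\otimes\CC^d$. Since $K\otimes I$ is a contraction, any vectors $x_U\in\CC^d$ satisfy
\[
\Bigl\|\sum_U\sqrt{w_U}\,Ux_U\otimes\eta_U\otimes\zeta_U\Bigr\|^2\le\Bigl\|\sum_U\sqrt{w_U}\,x_U\otimes\psi_U\otimes\zeta_U\Bigr\|^2.
\]
This says that $M^*(B\otimes I)M\le A\otimes I$. We add $tI$ with $t>0$ to both sides and take logarithms. As $M$ is unitary, we get
\begin{equation}\label{eq:log}
M^*\bigl(\log(B+tI)\otimes I\bigr)M\le\log(A+tI)\otimes I.
\end{equation}

Write $\zeta_U=\sum_{a=1}^de_a\otimes\zeta_{U,a}$, and define a positive semidefinite matrix $T$ on $\CC^Y\otimes\CC^d$ by
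\[
T_{(U,a),(V,b)}=\sqrt{w_Uw_V}\,\langle\eta_U\otimes\zeta_{U,a},\,\eta_V\otimes\zeta_{V,b}\rangle.
\]
Its partial trace over $\CC^d$ is $B$. The components of $\zeta'_U$ are $\zeta'_{U,i}=\sum_aU_{ai}\zeta_{U,a}$, so
\[
(M^*TM)_{(U,i),(V,j)}=\sum_{a,b}\overline{U_{ai}}\,T_{(U,a),(V,b)}V_{bj}=\sqrt{w_Uw_V}\,\langle\eta_U\otimes\zeta'_{U,i},\,\eta_V\otimes\zeta'_{V,j}\rangle.
\]
Hence the partial trace of $M^*TM$ over $\CC^d$ is $B'$. Taking the trace of \eqref{eq:log} against $M^*TM$ and then applying \eqref{eq:klein}, we obtain
\[
\tr\bigl(B\log(B+tI)\bigr)\le\tr\bigl(B'\log(A+tI)\bigr)\le\tr(B'\log B')+\log\tr(A+tI).
\]
Letting $t\to0$ gives the claim.
\end{proof}

By a \emph{$k$-query family} we mean a family of the form
\[
\zeta_U=Q_k(U^\tp\otimes I)Q_{k-1}\cdots Q_1(U^\tp\otimes I)z,
\]
where the unit vector $z$ and the unitary operators $Q_1,\dots,Q_k$ do not depend on $U$.

\begin{proposition}[Information bound]\label{prop:information}
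For every finite $Y\subseteq X$, every probability distribution on $Y$, and every $k$-query family $\zeta$,
\[
\log D(X,\eps)\ge S(\zeta)-k\log\frac{1}{1-\eps}.
\]
\end{proposition}

\begin{proof}
Take a processor with $\dim H=D(X,\eps)$. By Lemmas~\ref{lem:pure} and \ref{lem:holevo}, we have $S(\eta\otimes z)=S(\eta)\le\log D(X,\eps)$. The operators $Q_j$ do not change Gram matrices. So Lemma~\ref{lem:holevo} and $k$ applications of Lemma~\ref{lem:query} give
\[
S(\zeta)\le S(\eta\otimes\zeta)\le\log D(X,\eps)+k\log\frac{1}{1-\eps}.\qedhere
\]
\end{proof}

\section{Program dimension of $\Un(d)$}\label{sec:group}

The following conjecture appears at the end of \cite{SBZ19}. It is posed there for processors whose success probability is the same for all gates, an assumption that we will not need.

\begin{conjecture}[Sedl\'ak, Bisio, and Ziman]\label{conj:SBZ}
For fixed $d$, the least program dimension of a probabilistic processor for $\Un(d)$ with failure probability $\eps$ scales as $\eps^{-(d^2-1)}$ when $\eps\to0$.
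\end{conjecture}

We begin with the construction. For $G=\Un(d)$ it has the programs and the success probability $N/(N+d^2-1)$ of \cite[Theorem~2]{SBZ19}.

\begin{lemma}\label{lem:construction}
Let $G\subseteq\Un(d)$ be a closed subgroup and $N\ge1$. There is a contraction $K$ such that
\[
K(x\otimes\Psi^N_U)=\sqrt{\frac{h(N-1)}{h(N)}}\;Ux\otimes\Psi^{N-1}_U,\qquad x\in\CC^d,\ U\in G.
\]
\end{lemma}

\begin{proof}
Let $(f_i)$ and $(g_j)$ be the coordinates of $\sqrt{h(N-1)}\,\Psi^{N-1}$ and $\sqrt{h(N)}\,\Psi^N$. They are orthonormal bases of $R_{N-1}$ and $R_N$. Since $R_1R_{N-1}\subseteq R_N$, we may define $K$ by
\[
U_{ab}f_i(U)=\sum_jK_{(a,i),(b,j)}\,g_j(U).
\]
Multiplying by $x_b$ and summing over $b$ gives the stated identity. Moreover,
\[
(KK^*)_{(a,i),(a',i')}=\int_G\sum_bU_{ab}\overline{U_{a'b}}\,f_i(U)\overline{f_{i'}(U)}\,dU=\delta_{aa'}\delta_{ii'},
\]
so $K$ is a contraction.
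\end{proof}

Our main result bounds the program dimension on both sides by the Hilbert function.

\begin{theorem}[Program dimension of a group]\label{thm:group}
Let $G\subseteq\Un(d)$ be a closed subgroup and $0<\eps<1$. For every $k\ge0$, and every $N\ge1$ with $h(N-1)\ge(1-\eps)h(N)$,
\begin{equation}\label{eq:group}
(1-\eps)^kh(k)\le D(G,\eps)\le h(N).
\end{equation}
If $G$ is connected and $\nu=\dim Y_G\ge1$, then as $\eps\to0$,
\begin{equation}\label{eq:asymptotic}
(1-o(1))\,\frac{\deg Y_G}{\nu!}\Bigl(\frac{\nu}{e\eps}\Bigr)^\nu\le D(G,\eps)\le(1+o(1))\,\frac{\deg Y_G}{\nu!}\Bigl(\frac{\nu}{\eps}\Bigr)^\nu.
\end{equation}
\end{theorem}

\begin{proof}
The upper bound in \eqref{eq:group} follows from Lemmas~\ref{lem:pure} and \ref{lem:construction}.

For the lower bound, note that $G^\tp=\{U^\tp:U\in G\}$ is a closed subgroup with the same Hilbert function as $G$. Let $\zeta_U=\Psi^k_{U^\tp}$ be the vectors \eqref{eq:Psi} for $G^\tp$. They form a $k$-query family. By \eqref{eq:mixed} and Carath\'eodory's theorem, there is a finitely supported probability distribution $w$ on $G$ with $\sum_Uw_U\zeta_U\zeta_U^*=I/h(k)$. For this distribution $S(\zeta)=\log h(k)$, and Proposition~\ref{prop:information} applies.

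The lower bound in \eqref{eq:asymptotic} follows from \eqref{eq:hilbert} with $k=\lceil\nu/\eps\rceil$. Since $h$ is eventually a polynomial of degree $\nu$,
\begin{equation}\label{eq:ratio}
\frac{h(N-1)}{h(N)}=1-\frac{\nu}{N}+O(N^{-2}).
\end{equation}
So we may take $N=\nu/\eps+O(1)$ for the upper bound.
\end{proof}

For the full unitary group the error terms can be removed, and Conjecture~\ref{conj:SBZ} follows.

\begin{corollary}[Program dimension of $\Un(d)$]\label{cor:unitary}
The bounds \eqref{eq:main} hold for all $d\ge2$ and $0<\eps<1$. In particular,
\[
\frac{1}{ed}\Bigl(\frac1\eps\Bigr)^{d^2-1}\le D(\Un(d),\eps)\le\Bigl(\frac e\eps\Bigr)^{d^2-1}.
\]
\end{corollary}

\begin{proof}
Here $\nu=d^2-1\ge3$ and $h(k)=\binom{k+\nu}{\nu}$. Let $\mu=\nu/\eps$. The weights $e^{-\mu}\mu^{k+\nu}/(k+\nu)!$, $k\ge0$, have sum at most one. Hence \eqref{eq:group} gives
\[
D(\Un(d),\eps)\ge\sum_{k\ge0}\frac{e^{-\mu}\mu^{k+\nu}}{(k+\nu)!}\binom{k+\nu}{\nu}(1-\eps)^k=\frac{\mu^\nu e^{-\mu\eps}}{\nu!}=\frac{1}{\nu!}\Bigl(\frac{\nu}{e\eps}\Bigr)^\nu.
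\]
For the upper bound let $n=\lceil\mu\rceil$ and $N=n-\nu\ge1$. Then $h(N-1)/h(N)=1-\nu/n\ge1-\eps$, and the arithmetic-geometric mean inequality gives
\[
\nu!\,h(N)=n(n-1)\cdots(n-\nu+1)\le\Bigl(n-\frac{\nu-1}{2}\Bigr)^\nu\le\mu^\nu.
\]
The last assertion follows from $(\nu/e)^\nu\le\nu!\le e\sqrt\nu\,(\nu/e)^\nu$.
\end{proof}

Comparing with \cite{YRC20}, we see that as $\eps\to0$, an exact processor with failure probability $\eps$ needs twice as many program qubits as an approximate processor with error $\eps$.

The exponent in \eqref{eq:asymptotic} depends only on the number of parameters, whereas the degree depends on the representation. For example, let $G$ be the image of the $d$-dimensional irreducible representation of $\SU(2)$. For $k\ge2$, the Clebsch--Gordan rule and \eqref{eq:peterweyl} give $h(k)=\binom{k(d-1)+3}{3}$. So $\nu=3$ and $\deg Y_G=(d-1)^3$.

\section{Program dimension of an arbitrary set of gates}\label{sec:sets}

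For a general set of gates, a covering number takes the place of the Hilbert function. Let
\[
\delta(U,V)\coloneqq\min_{|z|=1}\|U-zV\|,
\]
and let $\cov(X,r)$ be the least number of closed $\delta$-balls of radius $r$, with centers in $\Un(d)$, that cover $X$. We call a set \emph{$r$-separated} if its pairwise distances exceed $r$.

\begin{lemma}\label{lem:packing}
For an integer $j\ge0$, a closed $\delta$-ball of radius $jr$ contains at most $(2j+1)^{2d^2}$ points of an $r$-separated set.
\end{lemma}

\begin{proof}
After multiplication by phases, the points lie within $jr$ of the center in operator norm and are more than $r$ apart. The norm balls of radius $r/2$ around them are disjoint and lie in a norm ball of radius $(j+\frac12)r$. Now compare volumes in $\CC^{d\times d}\cong\mathbb{R}^{2d^2}$.
\end{proof}

For the lower bound we will apply Proposition~\ref{prop:information} to the estimation algorithm of Haah, Kothari, O'Donnell, and Tang \cite[Theorem~1.1 and Proposition~1.6]{HKOT23}.

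\begin{lemma}[Unitary estimation]\label{lem:estimation}
There is an absolute constant $C_0$ such that, for every $d$ and $0<r<1$, some quantum algorithm makes at most $C_0d^2/r$ queries to an unknown $Z\in\Un(d)$ and outputs $\widehat Z\in\Un(d)$ with $\mathbb{E}\,\delta(Z,\widehat Z)^2\le r^2$.
\end{lemma}

For the upper bound we will program each small ball separately, using the linear combination of unitaries technique of \cite{CW12}.

\begin{lemma}\label{lem:ball}
If $X$ is contained in a closed $\delta$-ball of radius $\eps/3$, then $D(X,\eps)\le16^{d^2}$.
\end{lemma}

\begin{proof}
Let $r=\eps/3$ and $\nu=d^2-1$. By composing the processor with a fixed gate, we may assume that the center is $I$. Phases do not affect \eqref{eq:processor}, so we may also assume that $\|U-I\|\le r$ for all $U\in X$. Every square matrix of norm at most one is the average of two unitary matrices. Thus
\[
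U=I+\tfrac r2(W_1+W_2),\qquad W_1,W_2\in\Un(d).
\]
Apply Lemma~\ref{lem:construction} to $\Un(d)$ with $N=\nu$, so that $h(N-1)/h(N)=\frac12$ and $h(N)\le4^\nu$. Write $\phi_i=\Psi^\nu_{W_i}$ and $\xi_i=\Psi^{\nu-1}_{W_i}$. Choose $\alpha,\beta>0$ with
\[
\alpha^2=\frac{1}{1+\sqrt2\,r},\qquad\beta^2=\frac{r\alpha^2}{\sqrt2},
\]
so that $\alpha^2+2\beta^2=1$. As the program we take the unit vector
\[
\psi_U=\alpha(\xi_1\otimes\xi_2)\oplus\beta(\phi_1\otimes\xi_2)\oplus\beta(\xi_1\otimes\phi_2).
\]
It lies in a fixed space of dimension at most $3\cdot16^\nu\le16^{d^2}$.

Let $K_i$ be the contraction of Lemma~\ref{lem:construction} acting on the data and on the $i$th tensor factor of the program. The block row $K'=[\,\alpha I\ \ \beta K_1\ \ \beta K_2\,]$ is a contraction independent of $U$, and
\[
K'(x\otimes\psi_U)=\Bigl(\alpha^2I+\frac{\beta^2}{\sqrt2}(W_1+W_2)\Bigr)x\otimes\xi_1\otimes\xi_2=\alpha^2\,Ux\otimes\xi_1\otimes\xi_2.
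\]
The success probability is $\alpha^4\ge1-2\sqrt2\,r\ge1-\eps$.
\end{proof}

\begin{theorem}[Program dimension and metric entropy]\label{thm:sets}
There is an absolute constant $C$ such that, for all $d\ge2$, all nonempty $X\subseteq\Un(d)$, and all $0<\eps<1$,
\[
\bigl|\log D(X,\eps)-\log\cov(X,\eps)\bigr|\le Cd^2.
\]
\end{theorem}

\begin{proof}
Taking direct sums in \eqref{eq:pure} shows that $D(\,\cdot\,,\eps)$ is subadditive under unions. By Lemma~\ref{lem:packing}, a maximal $(\eps/3)$-separated subset of $X$ has at most $7^{2d^2}\cov(X,\eps)$ points. The balls of radius $\eps/3$ around these points cover $X$. So Lemma~\ref{lem:ball} gives
\[
D(X,\eps)\le16^{d^2}\,7^{2d^2}\cov(X,\eps).
\]

For the reverse inequality we may assume $\eps\le\frac12$, since otherwise Lemma~\ref{lem:packing} gives $\cov(X,\eps)\le9^{2d^2}$. Let $Y$ be a maximal $\eps$-separated subset of $X$, so that $|Y|\ge\cov(X,\eps)$, and let $U$ be uniformly distributed on $Y$.

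Run the algorithm of Lemma~\ref{lem:estimation} with $r=\eps$ on $Z=U^\tp$, and let $\widehat U$ be a point of $Y$ nearest to $\widehat Z^\tp$. Transposition preserves $\delta$, so $\mathbb{E}\,\delta(U,\widehat U)\le2\eps$. We fix the classical random choices of the algorithm so that this inequality persists, and we defer all measurements to the end. Then $\widehat U$ is the outcome of a measurement of a $k$-query family $\zeta$ with $k\le C_0d^2/\eps$.

The nonnegative integer $J=\lceil\delta(U,\widehat U)/\eps\rceil$ has mean at most $3$. Its Shannon entropy is therefore at most that of the geometric distribution with mean $3$, which is $4\log4-3\log3<3$. By Lemma~\ref{lem:packing} and Jensen's inequality, the conditional entropy of $U$ given $\widehat U$ is at most
\[
3+2d^2\,\mathbb{E}\log(2J+1)\le3+2d^2\log7.
\]
Hence $S(\zeta)\ge\log|Y|-3-2d^2\log7$ by Lemma~\ref{lem:holevo}. As $-\log(1-\eps)\le2\eps$, Proposition~\ref{prop:information} yields
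\[
\log D(X,\eps)\ge\log\cov(X,\eps)-3-2d^2\log7-2C_0d^2.\qedhere
\]
\end{proof}

The covering numbers of a compact $m$-dimensional submanifold have order $\eps^{-m}$, so we obtain the following.

\begin{corollary}[Smooth families]\label{cor:manifold}
If the image of $X$ in $\PU(d)$ is a compact smooth submanifold of dimension $m$, then $D(X,\eps)=\Theta(\eps^{-m})$ as $\eps\to0$.
\end{corollary}

For instance, the reflections $I-2vv^*$ with $v$ a unit vector in $\CC^d$ have program dimension $\Theta(\eps^{-2(d-1)})$.

\section{Storage and retrieval}\label{sec:storage}

So far the programmer has known the gate. In storage and retrieval \cite{SBZ19}, the program is instead the output of a fixed circuit that uses an unknown gate $U\in G$ a total of $N$ times. The uses may be adaptive, and there is no limit on the size of the memory. Let $P_N(G)$ be the supremum of $\inf_{U\in G}p_U$ over all such circuits and all processors satisfying the identity in \eqref{eq:processor}. By purifying the circuit, we may assume that the programs are unit vectors $\psi_U$ whose coordinates lie in $R_N$.

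In this section $G$ is closed and connected with $\nu=\dim Y_G\ge1$. The ring $\CC[G]$ of matrix coefficients of its finite-dimensional representations is then an integral domain. Define
\[
\kappa_N\coloneqq\min\Bigl\{\frac{\dim R_1V}{\dim V}:\ V\subseteq\CC[G]\text{ a nonzero subspace with }R_1V\subseteq R_N\Bigr\}.
\]
Every such $V$ has dimension at most $h(N)$. The next lemma plays the role that the linear program in \cite[Theorem~1]{SBZ19} plays for $\Un(d)$.

\begin{lemma}\label{lem:levelsets}
We have $P_N(G)\le1/\kappa_N$.
\end{lemma}

\begin{proof}
Take $K$ and $\eta_U$ as in Lemma~\ref{lem:pure}, with $\|\eta_U\|^2=p_U$. By \eqref{eq:pure}, the coordinates of $\eta_U$ lie in $\CC[G]$. Put $a(U,V)=\langle\psi_V,\psi_U\rangle$ and $b(U,V)=\langle\eta_V,\eta_U\rangle$. Since $K$ is a contraction, the matrix-valued kernel $\langle\psi_U,\psi_V\rangle I-\langle\eta_U,\eta_V\rangle U^*V$ is positive semidefinite. So is its complex conjugate
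\begin{equation}\label{eq:kernel}
a(U,V)\,I-b(U,V)\,U^\tp\overline V.
\end{equation}
For $g,g'\in G$, the substitution $(U,V)\mapsto(gUg',gVg')$ conjugates $U^\tp\overline V$ by a constant unitary matrix. We may therefore average $a$ and $b$ over these substitutions, and \eqref{eq:kernel} remains positive semidefinite.

Let $A$ and $B$ be the integral operators on $L^2(G)$ with the averaged kernels. They are positive, have finite rank, and act as scalars on each isotypic component. The range of $A$ lies in $R_N$, and
\[
\tr A=1,\qquad\tr B=\int_Gp_U\,dU.
\]
Let $M$ be multiplication by $U^\tp$ on $L^2(G)\otimes\CC^d$. By \eqref{eq:kernel},
\begin{equation}\label{eq:commuting}
M(B\otimes I)M^*\le A\otimes I.
\end{equation}
The kernel $b(U,V)U^\tp\overline V$ is invariant under $(U,V)\mapsto(gU,gV)$. So the left side of \eqref{eq:commuting} commutes with left translations, preserves their isotypic components, and thus commutes with the right side.

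For $s>0$, let $V_s$ and $W_s$ be the spectral subspaces of $B$ and $A$ for the interval $(s,\infty)$. As the two sides of \eqref{eq:commuting} commute, we get $M(V_s\otimes\CC^d)\subseteq W_s\otimes\CC^d$. In other words, $R_1V_s\subseteq W_s\subseteq R_N$. It follows that
\[
1=\int_0^\infty\dim W_s\,ds\ge\kappa_N\int_0^\infty\dim V_s\,ds=\kappa_N\int_Gp_U\,dU.\qedhere
\]
\end{proof}

Estimating $\kappa_N$ is an isoperimetric problem in the function field of $Y_G$. We combine the inequalities of Pl\"unnecke and Brunn--Minkowski, as Ruzsa \cite{Ruzsa95} did for lattices. The first step is Petridis's argument \cite{Pet12}, whose linear version is in \cite{Lec14}.

\begin{lemma}\label{lem:isoperimetric}
We have $\liminf_{N\to\infty}N\log\kappa_N\ge\nu$.
\end{lemma}

\begin{proof}
Fix $0\ne\ell\in R_1$ and let $L=R_1/\ell\subseteq\CC(Y_G)$. Take a subspace attaining $\kappa=\kappa_N$ and divide it by $\ell^{N-1}$. This gives a subspace $V\subseteq L^N$ with $\dim LV=\kappa\dim V$. By minimality, $\dim LV'\ge\kappa\dim V'$ for every subspace $V'\subseteq V$.

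We claim that $\dim LVW\le\kappa\dim VW$ for every finite-dimensional $W\subseteq\CC(Y_G)$. We use induction on $\dim W$, the case $W=0$ being trivial. Write $W=W'\oplus\CC f$ and let $V'=\{v\in V:vf\in VW'\}$. Then
\[
\dim VW=\dim VW'+\dim V-\dim V'.
\]
Since $LV'f\subseteq LVW'\cap LVf$, we also have
\[
\dim LVW\le\dim LVW'+\dim LV-\dim LV'\le\kappa(\dim VW'+\dim V-\dim V'),
\]
which proves the claim. Applying it with $W=L^j$ for $j=0,\dots,k-1$ gives
\begin{equation}\label{eq:plunnecke}
\dim L^kV\le\kappa^k\dim V.
\end{equation}

Now let $\operatorname{val}$ and $\Delta$ be as in Lemma~\ref{lem:okounkov}, and set
\[
\Sigma=\operatorname{val}(V\setminus\{0\}),\qquad\Gamma_k=\operatorname{val}(L^k\setminus\{0\}),\qquad Q=[0,1)^\nu.
\]
Fix $0<\theta<1$ and a convex body $\Delta'$ in the interior of $\Delta$ with $\vol\Delta'=\theta^\nu\vol\Delta$. We apply Lemma~\ref{lem:okounkov}(2) to a slightly larger body. For all large $k$, independently of $N$, every lattice point of $k\Delta'+[-1,1]^\nu$ then lies in $\Gamma_k$, and so $k\Delta'+Q\subseteq\Gamma_k+Q$. By the Brunn--Minkowski inequality,
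\[
\dim L^kV\ge|\Sigma+\Gamma_k|\ge\vol(\Sigma+Q+k\Delta')\ge\bigl(|\Sigma|^{1/\nu}+\theta k(\vol\Delta)^{1/\nu}\bigr)^\nu.
\]
Here $|\Sigma|=\dim V\le h(N)=(1+o(1))N^\nu\vol\Delta$. Fix $\tau>0$ and take $k=\lceil\tau N\rceil$. Together with \eqref{eq:plunnecke}, this gives $\kappa_N^k\ge(1+\theta\tau-o(1))^\nu$, and hence
\[
\liminf_{N\to\infty}N\log\kappa_N\ge\frac{\nu}{\tau}\log(1+\theta\tau).
\]
It remains to let $\tau\to0$ and $\theta\to1$.
\end{proof}

\begin{theorem}[Optimal storage and retrieval]\label{thm:storage}
Let $G\subseteq\Un(d)$ be a closed connected subgroup whose image in $\PU(d)$ has dimension $\nu\ge1$. Then as $N\to\infty$,
\[
P_N(G)=1-\frac{\nu}{N}+o\Bigl(\frac1N\Bigr).
\]
This is attained with parallel uses of the gate and a memory of dimension $h(N)\sim\deg Y_G\cdot N^\nu/\nu!$.
\end{theorem}

\begin{proof}
The upper bound follows from Lemmas~\ref{lem:levelsets} and \ref{lem:isoperimetric}. By \eqref{eq:Psi}, the program $\Psi^N_U$ is prepared with $N$ parallel uses of $U$. So the lower bound follows from Lemma~\ref{lem:construction} and \eqref{eq:ratio}.
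\end{proof}

\section{Conclusion}

Exact programming costs $\log_2(1/\eps)$ qubits for each real parameter of the gate, to leading order. For a compact connected group, the dimension of its projective closure gives both the exponent of the program dimension and the constant in the failure probability of storage and retrieval. The degree gives the constant in the program dimension up to a factor of $e^\nu$.

We have not removed this last factor. In particular, we do not know whether the processor of \cite{SBZ19}, whose dimension is $\binom{N+d^2-1}{N}$ at success probability $N/(N+d^2-1)$, is exactly optimal.

\end{document}
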